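\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\pfrak{{\mathfrak p}}
\def\hfrak{{\mathfrak h}}
\def\Kbar{{\bar K}}
\def\Fbar{{\bar F}}
\def\Qbar{{\bar{\mathbb Q}}}
\def\ab{\mathrm{ab}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{rad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[Abelian extensions at finite level]{Abelian extensions at finite level in dynamical Galois theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
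We show that one level of the preimage tower of a polynomial decides whether its dynamical Galois group is abelian. For a polynomial and base point of logarithmic height $h$, a level of size $O(\log h)$ suffices, with an effective constant depending only on the degrees of the polynomial and of the ground field. This order is optimal. Away from powering and Chebyshev maps, we remove the dependence on the height whenever a fixed proportion of it comes from one place. In particular, for monic integer polynomials and integer base points the level depends only on the degree. The first proof uses Frobenius congruences and a zero estimate in B\"ottcher coordinates. The second uses Runge's method and ramification over function fields.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field, let $\phi(x)\in K[x]$ have degree $d\geq2$, and let $\alpha\in K$. We write $\phi^n$ for the $n$-th iterate of $\phi$ and $K_n=K_n(\phi,\alpha)$ for the splitting field of $\phi^n(x)-\alpha$ in $\Kbar$. These fields increase with $n$, and their union is denoted by $K_\infty$. The point $\alpha$ is \emph{exceptional} if its backward orbit is finite. Two pairs $(\phi,\alpha)$ and $(\psi,\beta)$ are \emph{$L$-conjugate} if $\psi=\gamma\circ\phi\circ\gamma^{-1}$ and $\beta=\gamma(\alpha)$ for some $\gamma\in L[x]$ of degree one. Let $T_d$ be the Chebyshev polynomial, so that $T_d(z+z^{-1})=z^d+z^{-d}$. We call $\phi$ \emph{special} if it is conjugate to $x^d$ or $\pm T_d$ over an algebraic closure.

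Andrews and Petsche \cite{AP} proposed the following description of the abelian towers. We state it with the sign in (ii), which was added later; see \cite{FOZ}, \cite{LP}.

\begin{conj}\label{APConj}
If $\alpha$ is not exceptional, then $K_\infty/K$ is abelian exactly when $(\phi,\alpha)$ is $K^\ab$-conjugate to one of the following pairs, with $\zeta$ a root of unity:
\begin{itemize}
\item[(i)] $(x^d,\zeta)$;
\item[(ii)] $(\pm T_d,\zeta+\zeta^{-1})$.
\end{itemize}
\end{conj}

Their main theorem is the case of quadratic pairs over $\QQ$ that are \emph{stable}, meaning that every $\phi^n(x)-\alpha$ is irreducible. Ferraguti and Pagano \cite{FP20}, \cite{FP23} removed the stability hypothesis and treated many unicritical polynomials. Ferraguti, Ostafe and Zannier \cite{FOZ} settled all degrees over $\QQ$, and Leung and Petsche \cite{LP} completed the case of non-preperiodic base points. The whole conjecture has now been proved, independently, by Ferraguti and Pagano \cite{FP26} and by Ji, Song and Xie \cite{JSX}. Both papers also treat rational maps, and the second treats higher dimensions.

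A pair outside the list (i), (ii) therefore has a first level $n$ at which $K_n/K$ is nonabelian. The theorems of \cite{FP26} and \cite{JSX} rest on equidistribution of infinite sequences and give no bound for this level. The purpose of this paper is to bound it.

Every pair is conjugate, over an extension of $K$ of degree at most $d-1$, to a pair in \emph{normal form}, by which we mean that
\begin{equation}\label{NormalForm}
\phi(x)=x^d+a_{d-2}x^{d-2}+\dots+a_0.
\end{equation}
This form is unique up to multiplying the $a_j$ and $\alpha$ by roots of unity. Using it, we set
\[
\lambda_v(\phi,\alpha)=\log\max(1,|a_0|_v,\dots,|a_{d-2}|_v,|\alpha|_v),\qquad
h(\phi,\alpha)=\sum_v r_v\lambda_v(\phi,\alpha).
\]
Here $v$ runs over the places of a number field $L$ containing the $a_j$ and $\alpha$, each $|\cdot|_v$ extends a standard absolute value of $\QQ$, and $r_v=[L_v:\QQ_v]/[L:\QQ]$.

\begin{thm}\label{LogThm}
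Given $d\geq2$ and $D\geq1$, there is an effectively computable constant $A=A(d,D)$ with the following property. Let $[K:\QQ]\leq D$, let $\phi\in K[x]$ have degree $d$, let $\alpha\in K$ be non-exceptional, and let
\[
n\geq A\log\big(2+h(\phi,\alpha)\big).
\]
Then the following are equivalent:
\begin{itemize}
\item[{\bf (a)}] $K_n/K$ is abelian;
\item[{\bf (b)}] $K_\infty/K$ is abelian;
\item[{\bf (c)}] $(\phi,\alpha)$ is $K^\ab$-conjugate to a pair of type {\rm (i)} or {\rm (ii)}.
\end{itemize}
\end{thm}

The order of this bound is optimal, even for stable quadratic pairs over $\QQ$. Indeed, the pair $(x^2,-3^{2^n})$ is stable for $n\geq1$ and has height $2^n\log3$. Its field $K_n$ is cyclotomic, but it does not satisfy {\bf (c)}. The pairs $(x^d,2^{d^n})$ show optimality in every degree.

For nonspecial polynomials one can hope for a level that does not depend on the height. Given $\eta>0$, call a pair \emph{$\eta$-concentrated} if $\lambda_v(\phi,\alpha)\geq\eta\,h(\phi,\alpha)$ for at least one place $v$, Archimedean or not.

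\begin{thm}\label{UniformThm}
Given $d\geq2$, $D\geq1$ and $\eta>0$, there is an integer $N=N(d,D,\eta)$ with the following property. If $[K:\QQ]\leq D$ and $(\phi,\alpha)$ is an $\eta$-concentrated pair over $K$ with $\phi$ nonspecial of degree $d$, then $K_N/K$ is nonabelian.
\end{thm}

\begin{cor}\label{IntegralCor}
Given $d\geq2$, $D\geq1$ and $s\geq0$, there is an integer $N$ with the following property. Let $[K:\QQ]\leq D$, let $\phi\in K[x]$ be nonspecial of degree $d$, and let $\alpha\in K$. Suppose that, outside a set of $s$ primes, $\alpha$ and the coefficients of $\phi$ are integral and the leading coefficient is a unit. Then $K_N/K$ is nonabelian.
\end{cor}

The corollary follows because only places above at most $s+d$ places of $\QQ$ contribute to $h(\phi,\alpha)$, so the pair is $1/(s+d)$-concentrated. In particular there is one level $N(d)$ that works for all monic nonspecial $\phi\in\ZZ[x]$ of degree $d$ and all $\alpha\in\ZZ$. The dependence on $d$, $D$ and $s$ is of the same kind as in Benedetto's bound \cite{Ben} for the number of rational preperiodic points.

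We expect Theorem~\ref{UniformThm} to hold with no concentration hypothesis, but we have not proved this. It would include an absolute bound on the level at which $\phi^n(x)-\alpha$ can split over $\QQ$ for $\phi=x^2+c$, $c\in\QQ^\times$. That is a question about rational points on surfaces, and it lies beyond our method. Our proof also does not give a value of $N$.

The proof of Theorem~\ref{LogThm} starts from an idea of \cite{FP26} and \cite{JSX}. The Frobenius congruence used by Amoroso and Dvornicich \cite{AD} forces the points $(x,\sigma x)$ onto a curve, and this curve should be preperiodic. We replace equidistribution by an auxiliary polynomial. The logarithmic bound then comes from Proposition~\ref{CurveProp}, which recognizes a preperiodic curve from logarithmically many of its images. We do not use the results of \cite{FP26} or \cite{JSX}. For Theorem~\ref{UniformThm} we take a limit of counterexamples, which is a pair over a function field. We show that its Galois groups are large, and we transfer this to number fields by a form of Runge's method (compare \cite{Bom}, \cite{Levin}).

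The paper is organized as follows. Algebraic preliminaries are collected in \S~\ref{AlgSect}, and the criterion for preperiodic curves is proved in \S~\ref{CurveSect}. Theorem~\ref{LogThm} is proved for nonspecial polynomials in \S~\ref{FrobSect} and for special ones in \S~\ref{SpecialSect}. In \S~\ref{RamSect} we study preimage towers over function fields, and in \S~\ref{RungeSect} we prove Theorem~\ref{UniformThm}.

\section{Some algebraic lemmas}\label{AlgSect}

We write $V_n=\phi^{-n}(\alpha)$. A point is \emph{postcritical} if it equals $\phi^n(c)$ for some $n\geq1$ and some root $c$ of $\phi'$. For $\phi$ in normal form and $j=\sum e_id^i$ with $0\leq e_i<d$, put
\[
B_j(x)=\prod_i\phi^i(x)^{e_i}.
\]
Bases of this type were used by Baker \cite{Baker}. The polynomial $B_j$ is monic of degree $j$ in $x$. As an element of $\ZZ[x,a_0,\dots,a_{d-2}]$ it also has total degree $j$, since by induction $\phi^i$ has total degree $d^i$.

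The iterates of a nonspecial polynomial are nonspecial. We use the following known results.

\begin{thm}\label{KnownThm}
Let $\phi\in\CC[x]$ be nonspecial of degree $d\geq2$.
\begin{itemize}
\item[{\bf (a)}] {\rm (Medvedev-Scanlon \cite[Thm.~6.24]{MS}; see also \cite{Pak}.)} An irreducible curve in $\AA^2$ that is periodic under $\phi\times\phi$, and is neither horizontal nor vertical, has equation $y=g(x)$ or $x=g(y)$. Here $g$ is a nonconstant polynomial commuting with an iterate of $\phi$.
\item[{\bf (b)}] {\rm (Ritt \cite{Ritt}.)} If such a polynomial $g$ has degree at least $2$, then $g$ and $\phi$ have a common iterate.
\item[{\bf (c)}] {\rm (Zieve-M\"uller \cite[Thm.~1.4]{ZM}; see also \cite{Pak}.)} There is a constant $k_0=k_0(d)$ such that any decomposition $\phi^n=u\circ v$ into polynomials has the form $u=\phi^i\circ\hat u$, $v=\hat v\circ\phi^j$, where $\hat u\circ\hat v=\phi^k$ and $k\leq k_0$.
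\end{itemize}
\end{thm}

The next lemma is a classical characterization of special polynomials.

\begin{lem}\label{SpecialLem}
Let $\phi\in\CC[x]$ have degree $d\geq2$, let $Z$ be the set of roots of $\phi'$, and let $P$ be the set of postcritical points. If $\phi^{-1}(P)\subseteq P\cup Z$, then $\phi$ is special.
\end{lem}
\begin{proof}
The set $P\cup Z$ is a union of finitely many forward orbits, so only finitely many points have two preimages in it. Every point that is not a critical value has $d$ preimages. Hence $P$ is finite, and
\[
d|P|-(d-1)=|\phi^{-1}(P)|\leq|P|+d-1.
\]
Thus $|P|\leq2$. If $|P|=1$, then $\phi^{-1}(P)=P$ and $\phi$ is conjugate to $x^d$. If $|P|=2$, then $Z$ consists of $d-1$ simple critical points outside $P$. After conjugating so that $P=\{\pm2\}$, we get $d^2(\phi(x)^2-4)=(x^2-4)\phi'(x)^2$. The solutions of degree $d$ are $\pm T_d$.
\end{proof}

\begin{lem}\label{AutLem}
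Fix an integer $e\geq2$ and a prime $\ell$. Let $W\neq1$ be a subgroup of a finite direct power of $S_e$, and let $\theta$ be an automorphism of $W$ of order $\ell^m$. Then $\ell^m\leq C\log|W|$, where $C$ depends only on $e$ and $\ell$.
\end{lem}
\begin{proof}
Let $W^*$ be the intersection of the maximal normal subgroups of $W$. It is characteristic, and $W/W^*$ is a direct product of simple groups. A surjection $W\to W_1\neq1$ maps $W^*$ into $W_1^*\neq W_1$. Applying this to the coordinate projections, we see that the series $W\supseteq W^*\supseteq W^{**}\supseteq\cdots$ reaches $1$ in at most $e!$ steps.

The automorphism group of each factor of the series is a product of groups $\GL_t(\FF_p)$ and $\Aut(S)\wr S_t$. Here $p\leq e$, the group $S$ is simple of order at most $e!$, and $t\leq\log_2|W|$. In each of these groups an element of $\ell$-power order has order $O(t)$. This is clear for the wreath products and for unipotent matrices. When $p\neq\ell$, it holds because the degree over $\FF_p$ of a primitive $\ell^a$-th root of unity is $\gg\ell^a$.

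Consequently $\theta^{\ell^a}$ acts trivially on all the factors, for some $\ell^a\ll\log|W|$. Since the exponent of $W$ divides $e!$, induction along the series shows that such an automorphism has order dividing $(e!)^{e!}$.
\end{proof}

\section{Curves whose images have small degree}\label{CurveSect}

In this section we compare the branches of a curve at infinity with monomial curves in B\"ottcher coordinates. For qualitative results on algebraic relations between these coordinates, see Nguyen \cite{Nguyen}. We write $f=\phi\times\phi$.

\begin{prop}\label{CurveProp}
There is an effectively computable $A_1=A_1(d)$ with the following property. Let $\phi\in\CC[x]$ be nonspecial and in normal form, let $\delta\geq2$, and let $C\subset\AA^2$ be an irreducible curve that is neither horizontal nor vertical. If $\deg f^j(C)\leq\delta$ for all $0\leq j\leq A_1\log\delta$, then $C$ is preperiodic under $f$.
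\end{prop}

\begin{proof}
Put $C_j=f^j(C)$. Choose $A_1$ so that there is always an even integer $t\leq A_1\log\delta$ with
\begin{equation}\label{tChoice}
\Big(\frac d{d-1}\Big)^{t/2}>\delta^2,\qquad d^t>3d^2\delta^{2d+4}.
\end{equation}
Let $\Psi(z)=z+\sum_{i\geq1}b_iz^{-i}$ be the inverse B\"ottcher coordinate. It converges for large $|z|$ and satisfies $\phi(\Psi(z))=\Psi(z^d)$.

\underline{Step 1: a branch at infinity.} Fix a place of $C$ at which $x$ has a pole, of order $a\leq\delta$. Let $m$ be the ramification index of $C\to C_t$ at this place. The function $\phi^t(x)$ has a pole of order $ad^t$ there, and it has degree at most $\delta$ on $C_t$. Hence
\begin{equation}\label{mLarge}
m\geq ad^t/\delta.
\end{equation}
Since $\phi\neq x^d$, the local degree of $\phi^2$ at every point of $\CC$ is at most $d(d-1)$. If $y$ were finite at our place, we would therefore have $m\leq\delta(d(d-1))^{t/2}$, contrary to (\ref{tChoice}) and (\ref{mLarge}). So $y$ has a pole, of order $b\leq\delta$.

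For a suitable local parameter $s$ we can now write
\[
x=\Psi(s^{-a}),\qquad y=\Psi\big(cs^{-b}e^{u(s)}\big),
\]
with $c\neq0$ and $u$ holomorphic, $u(0)=0$. The analogous local parameter on $C_t$ pulls back to a constant multiple of $s^m$. Thus $s^{-bd^t}e^{d^tu(s)}$ is a Laurent series in $s^m$, and so $u$ is a power series in $s^m$.

\underline{Step 2: $u=0$.} Suppose not. Put $\lambda=b/a\leq\delta$ and $\mu=(\ord u)/a\geq d^t/\delta$. Choose $\gamma$ with $e^\gamma=c$. On a right half-plane define
\[
E(X)=\Psi(e^X),\qquad g_0(X)=\lambda X+\gamma+u(e^{-X/a}),\qquad g_j(X)=d^jg_0(X/d^j).
\]
Then $(E(X),E(g_j(X)))\in C_j$, and as $\operatorname{Re}X\to+\infty$,
\[
g_j(X)=\lambda X+d^j\gamma+(c_j+o(1))e^{-\mu X/d^j},\qquad c_j\neq0.
\]
Each $g_j$ has an inverse on a right half-plane. Let $G_1$ be the $d$-th iterate of $g_1\circ g_0^{-1}$, and let $G_2=g_2\circ g_1^{-1}$. As $Y\to+\infty$ along the real axis,
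\begin{align*}
G_1(Y)&=Y+d(d-1)\gamma+O\big(e^{-\mu Y/(\lambda d)}\big),\\
G_2(Y)&=Y+d(d-1)\gamma+(c'+o(1))e^{-\mu Y/(\lambda d^2)},\qquad c'\neq0.
\end{align*}
Therefore $w=E\circ G_1-E\circ G_2$ is nonzero and
\begin{equation}\label{wSmall}
|w(Y)|\asymp|E(Y)|^{1-\mu/(\lambda d^2)}.
\end{equation}

The partial compositions in $G_1$ and $G_2$ give a chain of $2d+3$ functions running from $E\circ G_1$ through $E$ to $E\circ G_2$. Any two consecutive members, in one order or the other, satisfy the equation of $C_0$, $C_1$ or $C_2$. The chain thus generates a function field in one variable in which each member has degree at most $\delta^{2d+2}$. So $w$ has degree at most $2\delta^{2d+2}$. By (\ref{wSmall}) and (\ref{tChoice}), however, $w$ vanishes at some pole of $E$ to order at least
\[
\frac{\mu}{\lambda d^2}-1\geq\frac{d^t}{d^2\delta^2}-1>2\delta^{2d+2}.
\]
This is a contradiction.

\underline{Step 3: $c$ is a root of unity.} For $\omega\in\CC^\times$, let $\Lambda_\omega$ be the germ parametrized by $(\Psi(s^{-a}),\Psi(\omega s^{-b}))$. By Step 2, $C_j$ is the Zariski closure of $\Lambda_{c^{d^j}}$ for every $j\geq0$. If $c$ is a root of unity, we are done. Assume that it is not.

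The map $C\to C_j$ factors locally through $s\mapsto s^{d^j}$, so it has degree at least $d^j$. Hence, for every $j$, the equation of $C_j$ has degree at most $\delta$ in each variable. Consider the set of $\omega$ for which $\Lambda_\omega$ satisfies a nonzero equation with these degree bounds. It is defined by the vanishing of determinants that are Laurent polynomials in $\omega$. It is infinite, so it is all of $\CC^\times$.

Let $\omega$ be a root of unity of order prime to $d$. The Zariski closure of $\Lambda_\omega$ is then a periodic curve, hence a graph by Theorem~\ref{KnownThm}~{\bf (a)}. Suppose that it has the form $y=g(x)$ for infinitely many $\omega$; the other case is symmetric. Then $\lambda$ is an integer and $g(x)=\Psi(\omega\Psi^{-1}(x)^\lambda)$. Since $\phi\neq x^d$, there is a least $i$ with $b_i\neq0$. The coefficient of $x^{-i\lambda}$ in $\Psi(\omega\Psi^{-1}(x)^\lambda)$ is $b'\omega+b_i\omega^{-i}$, with $b'$ independent of $\omega$. This vanishes for only finitely many $\omega$, a contradiction.
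\end{proof}

\section{Heights and Frobenius congruences}\label{FrobSect}

Let $h$ be the absolute logarithmic Weil height; see \cite{BG}. We need three facts about it. First, if $Q\in\ZZ[Y_1,\dots,Y_m]$ is nonzero and $\|Q\|$ is the sum of the absolute values of its coefficients, then
\begin{equation}\label{PolyHeight}
h(Q(y_1,\dots,y_m))\leq\log\|Q\|+\sum_i(\deg_{Y_i}Q)\,h(y_i).
\end{equation}
Second, let $[K:\QQ]\leq D$ and extend a place $v$ of $K$ to $\Kbar$. For $y\in\Kbar^\times$, the identity $h(y)=h(1/y)$ gives
\begin{equation}\label{Liouville}
\max_{\tau\in\Gal(\Kbar/K)}\log|\tau y|_v\geq-D\,h(y).
\end{equation}
Third, for a pair in normal form,
\begin{equation}\label{OrbitHeight}
h(x)\leq h(\phi,\alpha)+\log3\qquad\text{for all }n\geq0\text{ and }x\in V_n.
\end{equation}
Indeed, $|\phi(x)|_v>|x|_v$ as soon as $|x|_v$ exceeds $e^{\lambda_v(\phi,\alpha)}$, or three times this number if $v$ is Archimedean.

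\begin{prop}\label{NonspecialProp}
There is an effectively computable $A_2=A_2(d,D)$ with the following property. If $[K:\QQ]\leq D$, if $\phi\in K[x]$ is nonspecial of degree $d$, and if $\alpha\in K$, then $K_n/K$ is nonabelian for all $n\geq A_2\log(2+h(\phi,\alpha))$.
\end{prop}

\begin{proof}
An abelian extension stays abelian when the ground field is enlarged. After increasing $D$, we may thus assume that the pair is in normal form and that the critical points of $\phi$ lie in $K$. Put $\hfrak=2+h(\phi,\alpha)$. Implied constants are effective and depend only on $d$ and $D$.

\underline{Step 1: a prime and a subtree.} Fix a nonzero coefficient $a_{j_0}$. Consider the rational primes $p$ lying below a place $v$ with $\lambda_v(\phi,\alpha)>0$ or $|a_{j_0}|_v<1$. They satisfy $\sum\log p\leq2D\hfrak$. By Chebyshev's estimate there is a prime $p>d$, not among them, with $p\ll\hfrak$. Fix a place of $\Kbar$ above $p$, and denote reduction there by a tilde. Let $\pfrak$ be the prime of $K$ below it, with residue field $\FF_q$.

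We have $\tilde\phi\neq x^d$, and it follows that $|\tilde V_2|\geq2$. Indeed, $|\tilde V_1|=1$ forces $\tilde\phi=x^d+\tilde\alpha$, and then $|\tilde V_2|=1$ forces $\tilde\alpha=0$. Counting critical points gives $|\tilde V_{j+1}|-1\geq d(|\tilde V_j|-1)$, so $|\tilde V_j|>d^{j-2}$ for $j\geq2$. Let $m$ be least with $d^{m-2}\geq q$, and choose $\beta\in V_m$ with $\tilde\beta\notin\FF_q$. All postcritical points of $\tilde\phi$ lie in $\FF_q$. Therefore every $\phi^j(x)-\beta$ has separable reduction. Put $e=Dd^m\ll q$.

\underline{Step 2: an auxiliary polynomial.} Given a positive integer $J$, let $\Delta=d^\nu$ be the least power of $d$ that exceeds $J^2(q+1)\log_2q$. Then $\nu\ll\log J+\log\hfrak$. So we can choose $J$ with $\log J\ll\log\hfrak$ and
\begin{equation}\label{JChoice}
\frac{J\log p}{e}>D\,(2\log\Delta+2d\nu\hfrak).
\end{equation}
There is a nonzero polynomial
\[
P(X,Y)=\sum_{0\leq i,j<\Delta}c_{ij}B_i(X)B_j(Y),\qquad c_{ij}\in\{0,\pm1\},
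\]
such that the coefficients of $1,Z,\dots,Z^{J-1}$ in $P(X,X^q+Z)$ vanish modulo $\pfrak^J$. To see this, note that these $J$ coefficients are polynomials in $X$ of degree less than $(q+1)\Delta$. Modulo $\pfrak^J$ there are at most $q^{J^2(q+1)\Delta}<2^{\Delta^2}$ possibilities for them. Hence two choices of $c_{ij}\in\{0,1\}$ give the same result, and we subtract.

\underline{Step 3: vanishing.} Let $t=\lfloor A_1\log(2\Delta)\rfloor$, and let $n$ be least with $d^n>8q\Delta^3d^t$. Then $n\geq t+\nu$ and $m+n\ll\log\hfrak$. It suffices to derive a contradiction from the assumption that $K_{m+n}/K$ is abelian.

Under this assumption $L=K(\phi^{-n}(\beta))$ is abelian over $K$. By Step 1 it is unramified over $K(\beta)$ at our place, so its ramification index over $\QQ$ there is at most $e$. Let $\sigma\in\Gal(L/K)$ be an element of the decomposition group that induces the $q$-th power map on the residue field. Since $\sigma$ is central, it has the same property at every place $w$ of $L$ above $\pfrak$. Thus $|\sigma x-x^q|_w\leq p^{-1/e}$ for all such $w$ and all $w$-integral $x\in L$.

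Let $x\in\phi^{-j}(\beta)$ with $\nu\leq j\leq n$. By construction, $|P(x,\sigma x)|_w\leq p^{-J/e}$ for all $w\mid\pfrak$. On the other hand, $P(x,\sigma x)$ is an integer polynomial in the $2\nu$ numbers $\phi^i(x)$ and $\phi^i(\sigma x)$, $i<\nu$, of degree less than $d$ in each. So (\ref{PolyHeight}) and (\ref{OrbitHeight}) bound its height by $2\log\Delta+2d\nu\hfrak$. By (\ref{Liouville}) and (\ref{JChoice}), we conclude that $P(x,\sigma x)=0$.

\underline{Step 4: the curve.} The curve $P=0$ has degree less than $2\Delta$. Some irreducible component $C$ over $\Kbar$ therefore contains more than $4q\Delta^2d^t$ of the $d^n$ points $(x,\sigma x)$ with $x\in\phi^{-n}(\beta)$. It is neither horizontal nor vertical. For $j\leq t$ the polynomial $P\circ f^j$ vanishes at all these points, so by B\'ezout's theorem it vanishes on $C$. Thus $\deg f^j(C)\leq2\Delta$ for $j\leq t$.

By Proposition~\ref{CurveProp} and Theorem~\ref{KnownThm}~{\bf (a)}, an equation $Q$ of $C$ divides
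\begin{equation}\label{GraphEq}
\phi^j(Y)-g(\phi^j(X))\qquad\text{or}\qquad\phi^j(X)-g(\phi^j(Y))
\end{equation}
for some $j$ and some nonconstant $g\in\Kbar[x]$ commuting with an iterate of $\phi$. The commutation relation shows that the leading coefficient of $g$ is a root of unity. It also shows that, for a fixed point $z_0$ of $\phi$, the roots of $g-z_0$ are preperiodic for $\phi$ and hence integral at our place. So $g$ is integral there and $\deg\tilde g=\deg g$. This degree is prime to $p$, by Theorem~\ref{KnownThm}~{\bf (b)}.

Scale $Q$ to be integral with $\tilde Q\neq0$. The polynomial $\tilde Q(X,X^q)$ has degree less than $2q\Delta$, and it vanishes at the distinct reductions of more than $2q\Delta$ of the points $x$. So it is zero. By Gauss's lemma, the reduction of the relevant polynomial in (\ref{GraphEq}) also vanishes when $Y=X^q$. Comparing degrees gives $\deg g=q$ or $q\deg g=1$, and both are impossible.
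\end{proof}

\section{Powering maps and Chebyshev maps}\label{SpecialSect}

For special polynomials we follow \cite[\S5]{AP}, with the following uniform height bound in place of the one used there.

\begin{thm}[Amoroso-Zannier {\cite[Thm.~1.2]{AZ}}]\label{AZThm}
If $[L:\QQ]=D$ and $z\in L^\ab$ is neither zero nor a root of unity, then $h(z)>3^{-D^2-2D-6}$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{LogThm}]
The backward orbits of the pairs (i) and (ii) lie in $\QQ^\ab$, so {\bf (c)} implies {\bf (b)}. Clearly {\bf (b)} implies {\bf (a)}.

Assume {\bf (a)}, with $A\geq A_2$ large enough that $n\geq2$. By Proposition~\ref{NonspecialProp}, an affine map $\gamma$ conjugates $(\phi,\alpha)$ to a pair $(\psi,\beta)$ with $\psi=x^d$ or $\pm T_d$. This pair differs from a normal form by a scaling by a $2(d-1)$-th root of unity. Hence $h(\beta)\leq h(\phi,\alpha)$, and $\gamma$ is defined over an extension $L/K$ whose degree is bounded in terms of $d$. In particular $\psi^{-n}(\beta)\subset L^\ab$.

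If $\psi=x^d$, take $z\in\psi^{-n}(\beta)$. Then $z\neq0$, since $\alpha$ is not exceptional. If $\psi=\pm T_d$, take $z$ with $z+z^{-1}\in\psi^{-n}(\beta)$. In this case $\zeta z+\zeta^{-1}z^{-1}$ also lies in $\psi^{-n}(\beta)$, where $\zeta$ is a primitive $d^n$-th root of unity, and since $\zeta^2\neq1$ we can solve for $z$. In both cases
\[
z\in L^\ab,\qquad h(z)\leq d^{-n}(h(\beta)+\log2).
\]
For $A$ large in terms of $d$ and $D$, Theorem~\ref{AZThm} shows that $z$ is a root of unity. Thus $(\psi,\beta)$ is of type (i) or (ii). Finally, $\gamma$ maps the set $V_n\subset K^\ab$, which has at least two elements, into $\QQ^\ab$. So $\gamma$ is defined over $K^\ab$.
\end{proof}

\section{Ramification over function fields}\label{RamSect}

In this section $(\phi,\alpha)$ is a pair in normal form over a field of characteristic zero, and $F=\QQ(a_0,\dots,a_{d-2},\alpha)$. We assume that $F$ is transcendental over $\QQ$, that $\phi$ is nonspecial, and that $\alpha$ is not postcritical. Thus $|V_n|=d^n$. Let $G_n=\Gal(F(V_n)/F)$, viewed as a group of permutations of $V_n$.

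We first produce elements of $G_n$ that move very few points. They come from primitive simple zeros in a critical orbit, as in the work of Gratton, Nguyen and Tucker \cite{GNT}. We include a proof because we need to count these zeros.

\begin{lem}\label{SupportLem}
Suppose that some $a_j$ is transcendental over $\QQ$. There are $b\geq1$ and $c_0>0$ such that, for all large $n$, the set
\[
V_n^\circ=\{x\in V_n\mid x\text{ is moved by an element of $G_n$ that moves at most $b$ points}\}
\]
has at least $c_0d^n$ elements.
\end{lem}

\begin{proof}
Extend the transcendental coefficient to a transcendence basis of $F$. Let $\kappa\subset\Fbar$ be the algebraic closure of the field generated by the other members of the basis. Let $F'$ be generated over $\kappa$ by $F$, by $V_3$ and by the critical points. It is the function field of a curve over $\kappa$. Implied constants below are independent of $n$.

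Let $v_0$ be a pole of the transcendental coefficient, extended to $\Fbar$. Let $y$ be a root of $\phi$ of largest absolute value $\rho$ at $v_0$, so that $\rho>1$. The reduction of $y^{-d}\phi(yx)$ is in normal form and differs from $x^d$, so it has a nonzero critical value. Hence some critical point $c$ has $|\phi(c)|_{v_0}=\rho^d$, and then $|\phi^n(c)|_{v_0}=\rho^{d^n}$ for $n\geq1$. Put $z=z_n=\phi^{n-3}(c)$. Its degree as a function on the curve is $\asymp d^n$.

Fix a nonzero $\kappa$-derivation $\partial$ of $F'$ and distinct points $\beta_1,\dots,\beta_5\in V_3$. Choose a nonzero $Q\in F'[X,Y]$ of degree at most $2$ with $Q(\beta_i,\partial\beta_i)=0$ for all $i$. Let $\Sigma$ be a finite set of places outside which the following hold: $\partial$, $\alpha$ and the coefficients of $\phi$ and $Q$ are regular, and the points of $V_3$ have distinct reductions. Put $w=Q(z,\partial z)$. The poles of $z$ lie in $\Sigma$, and $u_n=\partial z/z$ has poles of bounded order there. So $\deg w\leq2\deg z+O(1)$ whenever $w\neq0$.

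We claim that $w\neq0$ for large $n$. Otherwise $Q^{\mathrm{top}}(1,u_n)\to0$ at $v_0$ along a subsequence, where $Q^{\mathrm{top}}$ is the homogeneous part of $Q$ of highest degree. Then terms $u_n,u_{n'}$ with $n\neq n'$ come arbitrarily close to each other. But $z_n$ and $z_{n'}$ have different orders at $v_0$. So $u_n-u_{n'}$ has the same absolute value as $\partial\varpi/\varpi$, where $\varpi$ is a uniformizer. This proves the claim.

Put $m_v=\sum_i\max(0,\ord_v(z-\beta_i))$, so that $\sum_vm_v\geq5\deg z-O(1)$. For $v\notin\Sigma$ we have $\ord_vw\geq m_v-1$. For $v\in\Sigma$ we have $\max(0,\ord_vw)\geq m_v-O(1)$. Since $m_v\leq2(m_v-1)$ when $m_v\geq2$, the number of $v\notin\Sigma$ with $m_v=1$ is at least
\[
5\deg z-2\deg w-O(1)\geq\deg z-O(1).
\]
Each of these places is a simple zero of $\phi^n(c)-\alpha=\prod_{\beta\in V_3}(z-\beta)$.

Now discard the places at which $\phi^j(c')-\alpha$ vanishes for some critical point $c'$ and some $1\leq j\leq n-j_1$. There are $O(d^{n-j_1})$ of them. We fix $j_1$ so large that $\gg d^n$ places remain.

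Let $v$ be a remaining place, extended to $\Fbar$, and consider its inertia group. If it moves $x\in V_n$, then $x$ reduces to a multiple root of $\phi^n(X)-\alpha$. So some $\phi^j(x)$ with $j<n$ reduces to a critical point, and necessarily $j<j_1$. This leaves at most $dj_1$ possibilities for the reduction of $\phi^{j_1}(x)$. Reduction is injective on $V_{n-j_1}$. Hence the inertia group moves at most $b=j_1d^{j_1+1}$ points of $V_n$.

On the other hand, $\sum_{x\in V_n}\ord_v(c-x)=1$. All terms are nonnegative, and at least two are positive because $c$ is critical. So $0<\ord_v(c-x)<1$ for some $x$. This $x$ is moved by inertia and lies in $V_n^\circ$.

The set $V_n^\circ$ is $G_n$-stable, so $\prod_{x\in V_n^\circ}(c-x)$ is a nonzero element of $F'$. We have shown that it has $\gg d^n$ zeros. Its degree is $O(|V_n^\circ|)$, because the backward orbit of $\alpha$ is integral outside $\Sigma$ and bounded at each place in $\Sigma$. The lemma follows.
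\end{proof}

\begin{lem}\label{IndepLem}
Suppose that some $a_j$ is transcendental over $\QQ$, and let $\Delta\geq2$. There is $c_1>0$ such that, for infinitely many $n$, some $G_n$-stable set $S\subseteq V_n^\circ$ has $|S|\geq c_1d^n$ and the following property. Every subset $O\subseteq S$ contains points $x_1,\dots,x_M$ with $M\geq c_1|O|$ and
\[
[F(x_1,\dots,x_i):F(x_1,\dots,x_{i-1})]\geq\Delta\qquad(1\leq i\leq M).
\]
\end{lem}

\begin{proof}
Choose $j_0$ with $d^{j_0}>b$. An automorphism that moves at most $b$ points of $V_\ell$ fixes $V_{\ell-j_0}$ pointwise. Choose $k$ with $2^k\geq2\Delta$, and put $R=\lceil2k/c_0\rceil$ and $W=Rj_0$.

Take $R$ large levels in arithmetic progression with difference $j_0$, and take a uniformly random point at the last of them. Its image at each level $\ell$ of the progression lies in $V_\ell^\circ$ with probability at least $c_0$. So with probability at least $c_0/2$ this happens at $k$ or more of the levels. Hence there are fixed levels $\ell_1<\dots<\ell_k$ at all of which it happens with probability at least $c_02^{-R-1}$. Put $n=\ell_k$, write $x^{(t)}=\phi^{n-\ell_t}(x)$ for $x\in V_n$, and let
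\[
S=\{x\in V_n\mid x^{(t)}\in V_{\ell_t}^\circ\text{ for }1\leq t\leq k\}.
\]
This set is $G_n$-stable, and $|S|\geq c_02^{-R-1}d^n$.

Given $O\subseteq S$, select points $y_1,y_2,\ldots\in O$ as follows. After selecting $y_i$, choose for each $t$ an element $\gamma_{i,t}\in\Gal(\Fbar/F)$ that moves $y_i^{(t)}$ and moves at most $b$ points of $V_{\ell_t}$. Then discard every $y\in O$ such that $\gamma_{i,t}$ moves $y^{(t)}$ for some $t$. Each round discards at most $kbd^W$ points. So we select $M'\geq|O|/(kbd^W)$ points in all.

Let $F_0=F(V_{\ell_1-j_0})$. Adjoin the $y_i^{(t)}$ to $F_0$ in order of increasing $t$, and for fixed $t$ in order of decreasing $i$. The element $\gamma_{i,t}$ moves $y_i^{(t)}$, and it fixes $F_0$ and everything adjoined earlier. Therefore
\[
[F_0(y_1,\dots,y_{M'}):F_0]\geq2^{kM'}\geq(2\Delta)^{M'}.
\]
Each step of the tower $F_0\subseteq F_0(y_1)\subseteq F_0(y_1,y_2)\subseteq\cdots$ has degree at most $d^W$. If $M$ of the steps have degree at least $\Delta$, it follows that $d^{WM}\geq2^{M'}$. Let $x_1,\dots,x_M$ be the points adjoined at those steps. Omitting the other points and replacing $F_0$ by $F$ can only increase the relative degrees.
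\end{proof}

If instead $\phi\in\Qbar[x]$, then $\alpha$ is transcendental. In that case we use the subgroup $G_n'=\Gal(\Qbar(V_n)/\Qbar(\alpha))$ of $G_n$, which is the monodromy group of $\phi^n$. Every $w\in V_m$ is also transcendental. So its stabilizer in $G'_{m+k}$ acts on $\phi^{-k}(w)$ through a copy of the whole group $G_k'$.

\begin{lem}\label{GrowthLem}
If $\phi\in\Qbar[x]$, then $\log|G_n'|\gg2^n$ for $n\geq1$.
\end{lem}

\begin{proof}
Let $\iota$ topologically generate an inertia group above $\alpha=\infty$. It acts on each $V_n$ as a $d^n$-cycle. We claim that $\langle\iota\rangle$ is not normal in $G_k'$ for some $k$.

Suppose otherwise. Identify $\varprojlim V_n$ with $\varprojlim\ZZ/d^n\ZZ$ so that $\iota$ is translation by $1$. Every element of $\varprojlim G_n'$ then acts as an affine map. Since $d$ is not a zero divisor in this ring, an affine map that fixes a residue class modulo $d$ pointwise is the identity. Let $z\in\Qbar$ be neither critical nor postcritical. An inertia group above $\alpha=\phi(z)$ fixes the point of $V_1$ that specializes to $z$, together with all its iterated preimages. So it is trivial, and $\phi(z)$ is not postcritical. By Lemma~\ref{SpecialLem}, $\phi$ is special. This contradiction proves the claim.

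Fix such a $k$, let $n=m+k$, and let $W$ be the kernel of $G_n'\to G_m'$. It embeds in a direct power of $S_{d^k}$ and contains $\iota^{d^m}$. For $w\in V_m$, the image of $W$ in the copy of $G_k'$ acting on $\phi^{-k}(w)$ is a normal subgroup. It contains the image of $\iota^{d^m}$, which is a $d^k$-cycle generating an inertia group above $w=\infty$. The centralizer of such a cycle is the group it generates. By the choice of $k$, it follows that $\iota^{d^m}$ is not central in $W$.

Thus conjugation by $\iota$ is an automorphism of $W$ whose order divides $d^n$ but not $d^m$. Some power of it has order $\ell^m$ for a prime $\ell\mid d$. Lemma~\ref{AutLem} now gives $\log|W|\gg2^m$.
\end{proof}

\begin{prop}\label{IndexProp}
For every $C\geq1$ there is an $n\geq1$ such that $G_n$ has no abelian subgroup of index at most $C^n$.
\end{prop}

\begin{proof}
Suppose that this fails for some $C$. We use the theorem of Chermak and Delgado \cite[Thm.~1.41]{Isaacs}: a finite group with an abelian subgroup of index $I$ has a normal abelian subgroup of index at most $I^2$.

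\underline{Case 1:} some $a_j$ is transcendental. Let $A$ be a normal abelian subgroup of $G_n$ of index at most $C^{2n}$. We claim that $|Ax|\leq2b$ for $x\in V_n^\circ$. Let $\gamma$ move $x$ and move at most $b$ points. If $|Ax|>b$, there is $\tau\in A$ such that $\gamma$ fixes $\tau x$. Then $\gamma^{-1}\tau^{-1}\gamma\tau$ lies in $A$, moves $x$, and moves at most $2b$ points. Since $A$ is abelian, it moves every point of $Ax$. This proves the claim.

Apply Lemma~\ref{IndepLem} with $\Delta=4b$ and $O=S$. The resulting tuple $(x_1,\dots,x_M)$ has a $G_n$-orbit of size at least $(4b)^M$ and an $A$-orbit of size at most $(2b)^M$. So $2^M\leq C^{2n}$. Since $M\geq c_1^2d^n$, this is false for large $n$.

\underline{Case 2:} $\phi\in\Qbar[x]$. The subgroup $G_n'$ also has a normal abelian subgroup $A$ of index at most $C^{2n}$. Its orbits on $V_n$ form a system of blocks. By L\"uroth's theorem they are the fibres of a polynomial $v$ with $\phi^n=u\circ v$. Take $i,j$ as in Theorem~\ref{KnownThm}~{\bf (c)}, so that $i+j\geq n-k_0$.

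Since $\phi^{n-i}$ factors through $v$, the group $A$ fixes $V_i$ pointwise. Hence $|G_i'|\leq C^{2n}$. Since $v$ factors through $\phi^j$, the stabilizer in $A$ of a point $w\in V_{n-j}$ is transitive on $\phi^{-j}(w)$. Hence $G_j'$ has a transitive normal abelian subgroup. Such a subgroup has order $d^j$, is its own centralizer, and is generated by at most $j\log_2d$ elements. So $\log|G_j'|\ll j^2$. One of $i,j$ is at least $(n-k_0)/2$, and for large $n$ this contradicts Lemma~\ref{GrowthLem}.
\end{proof}

\section{Runge's method and the uniform bound}\label{RungeSect}

Suppose that Theorem~\ref{UniformThm} is false for some $d,D,\eta$. After increasing $D$, we obtain for each $i\geq1$ a number field $L_i$ of degree at most $D$ and a pair $(\phi_i,\alpha_i)$ in normal form over $L_i$ with the following properties. The polynomial $\phi_i$ is nonspecial. The $i$-th preimage field is abelian over $L_i$. Finally, $\lambda_{v_i}(\phi_i,\alpha_i)\geq\eta h_i$ for some place $v_i$, where $h_i=h(\phi_i,\alpha_i)$. By Proposition~\ref{NonspecialProp}, $h_i\to\infty$.

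We pass to a limit, in the manner of Robinson and Roquette \cite{RR}. Fix a nonprincipal ultrafilter on the positive integers, and take all limits along it. The corresponding ultrapower $\Omega$ of $\Qbar$ is algebraically closed. The sequence $(\phi_i,\alpha_i)$ defines a pair $(\phi,\alpha)$ in normal form over $\Omega$. There are only finitely many special polynomials of degree $d$ in normal form, so $\phi$ is nonspecial. Let $F=\QQ(a_0,\dots,a_{d-2},\alpha)$, and let $\Fbar$ be its algebraic closure in $\Omega$.

Extend each $v_i$ to $\Qbar$. For $y=(y_i)\in\Fbar$ put
\[
H(y)=\lim\frac{h(y_i)}{h_i},\qquad|y|=\lim|y_i|_{v_i}^{1/h_i}.
\]
On a set of indices belonging to the ultrafilter, $y_i$ has bounded degree and height $O(h_i)$. So $H(y)<\infty$, and $0<|y|<\infty$ when $y\neq0$. Since $h_i\to\infty$, the function $|\cdot|$ is a non-Archimedean absolute value on $\Fbar$, and it is trivial on $\Qbar$. The concentration hypothesis gives
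\begin{equation}\label{Pole}
\max(|a_0|,\dots,|a_{d-2}|,|\alpha|)>1.
\end{equation}
In particular $F$ is transcendental over $\QQ$.

The group $\Gamma=\prod_i\Gal(\Qbar/L_i)$ acts on $\Fbar$ and fixes $F$. Its image $\Gamma_n$ in $G_n$ is abelian for every $n$. In the limit, (\ref{PolyHeight}), (\ref{Liouville}) and (\ref{OrbitHeight}) become
\begin{align}
H(Q(y_1,\dots,y_m))&\leq\textstyle\sum_j(\deg_{Y_j}Q)\,H(y_j)&&\text{for }Q\in\QQ[Y_1,\dots,Y_m],\label{H1}\\
\max_{\tau\in\Gamma}\log|\tau y|&\geq-D\,H(y)&&\text{for }y\in\Fbar^\times,\label{H2}\\
H(x)&\leq1&&\text{for }x\in V_n.\label{H3}
\end{align}

The backward orbit of $\alpha$ is infinite, and only finitely many of its points are periodic or postcritical. Replace $\alpha$ by one of the other points $\beta=(\beta_i)$, replace $L_i$ by $L_i(\beta_i)$, and increase $D$, keeping $H$ and $|\cdot|$ unchanged. The groups $\Gamma_n$ remain abelian, and (\ref{Pole})--(\ref{H3}) remain true. So we may assume that the sets $V_n$ are pairwise disjoint and that \S~\ref{RamSect} applies.

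The next two propositions rule out both alternatives allowed by (\ref{Pole}). In each we construct a nonzero element of $\Fbar$ whose $\Gamma$-conjugates are too small for (\ref{H2}). Discs and series are taken in the completion of $\Fbar$.

\begin{prop}\label{GoodProp}
It is impossible that $|\alpha|>1$ and $|a_j|\leq1$ for all $j$.
\end{prop}

\begin{proof}
Assume that these inequalities hold. Let $R_E\subset F$ be the $\QQ$-span of the monomials of degree at most $E$ in $a_0,\dots,a_{d-2},\alpha$. By the theory of Hilbert polynomials, $\dim R_E\sim cE^r$, where $c>0$ and $r$ is the transcendence degree of $F$. Put $H_0=H(\alpha)+\sum_jH(a_j)$, and fix an integer $B$ with $(B-1)\log|\alpha|>DH_0$.

Fix $n\geq1$, put $k=d^n$, and choose $t\in\Fbar$ with $t^k=\alpha$. The coefficient of $x^{k-j}$ in $\phi^n(x)$ has degree at most $j$ in $a_0,\dots,a_{d-2}$. So the equation $\phi^n(\psi(Z))=Z^k$ has a formal solution $\psi(Z)=\sum_{j\geq0}\psi_jZ^{1-j}$, with $\psi_0=1$ and with $\psi_j\in\QQ[a_0,\dots,a_{d-2}]$ of degree at most $j$. Since $|\psi_j|\leq1<|t|$, the series converges at $Z=\zeta t$ for every $k$-th root of unity $\zeta$. Its values there are the $k$ points of $V_n$.

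Choose a basis $y_1,\dots,y_g$ of $F(V_n)/F$ consisting of monomials of degree at most $e$ in the points of $V_n$. Here $g=|G_n|$. For $\tau\in\Gamma_n$ the element $\tau y_l$ is again such a monomial, so
\[
\tau y_l=\sum_{j\geq0}b_{\tau,l,j}\,t^{e-j},
\]
where $b_{\tau,l,j}$ is a polynomial of degree at most $j$ in $a_0,\dots,a_{d-2}$ over the $k$-th cyclotomic field. For $u=\sum_lc_ly_l$ with $c_l\in R_E$, define the truncation
\[
u_\tau=\sum_lc_l\sum_{j\leq BEk}b_{\tau,l,j}\,t^{e-j}.
\]
Then $|\tau u-u_\tau|\leq|t|^e|\alpha|^{-(B-1)E}$. Moreover $t^{-e}\alpha^{BE}u_\tau$ lies in the sum of the spaces $\zeta t^jR_{3BkE}$, where $\zeta^k=1$ and $0\leq j<k$. So the equation $u_\tau=0$ imposes at most $k^2\dim R_{3BkE}$ linear conditions over $\QQ$.

Suppose that $g>|\Gamma_n|k^2(3Bk)^r$. Then for every large $E$ there is $u\neq0$ with $u_\tau=0$ for all $\tau\in\Gamma_n$. By (\ref{H1}), $H(u)\leq EH_0+O(1)$. By (\ref{H2}),
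\[
(B-1)E\log|\alpha|\leq DEH_0+O(1),
\]
which is false for large $E$. Hence $[G_n:\Gamma_n]\leq(3B)^rd^{(r+2)n}$ for all $n\geq1$. This contradicts Proposition~\ref{IndexProp}.
\end{proof}

In the remaining case, we record for each point the small disc in which it lies. The following lemma shows that a tuple whose conjugates visit few products of these discs satisfies an equation of small degree.

\begin{lem}\label{PatternLem}
Suppose that $|a_j|>1$ for some $j$. There are integers $\Delta,n_0,M_0$, a finite set $Y$, and a map $\pi$ from $V=\bigcup_{n\geq n_0}V_n$ to $Y$, with the following property. Let $M\geq M_0$, and let $\Pi\subseteq Y^M$ have at most $(3/2)^M$ elements. Then there is a nonzero $P\in F[X_1,\dots,X_M]$, of degree less than $\Delta$ in each variable, that vanishes at every $(x_1,\dots,x_M)\in V^M$ satisfying
\[
(\pi(\tau x_1),\dots,\pi(\tau x_M))\in\Pi\qquad\text{for all }\tau\in\Gamma.
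\]
\end{lem}

\begin{proof}
We use the standard facts on images and preimages of non-Archimedean discs; see \cite{BenBook}. Let $\rho>1$ be the largest absolute value of a root of $\phi$, and let $U_0$ be the disc $|x|\leq\rho$. Outside $U_0$ we have $|\phi(x)|=|x|^d$. So $\phi^{-1}(U_0)\subseteq U_0$, and $V_n\subset U_0$ for large $n$. Also $\phi$ maps $U_0$ onto the disc $|x|\leq\rho^d$ with degree $d$.

The roots of $\phi$ have average $0$, and the residue characteristic is zero. So $U_0$ is the smallest disc containing them, and $\phi^{-1}(U_0)$ is not a single disc. It is therefore a disjoint union of discs, each mapping onto $U_0$ with degree at most $d-1$.

Fix $k$ with $d^k\geq40(d-1)^k$. The set $\phi^{-k}(U_0)$ is a disjoint union of discs $U$, each mapped onto $U_0$ by $\phi^k$ with some degree $m\leq(d-1)^k$. Let $Y$ be the set of roots of $\phi^{k+1}$. Counted with multiplicity, $md$ of them lie in $U$, and for $x\in U$ we have
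\[
|\phi^{k+1}(x)|=\rho^d\prod_{y\in Y\cap U}\frac{|x-y|}{\rad U}.
\]
If $x\in V_n$ with $n$ large, then $x$ lies in some $U$ and $|\phi^{k+1}(x)|\leq\rho$. Since $(d-1)/(md)\geq20/d^k$, we can choose $\pi(x)\in Y\cap U$ with
\begin{equation}\label{Close}
|x-\pi(x)|\leq\rho^{-20/d^k}\rad U.
\end{equation}

Now choose $\Delta=d^\nu\geq12$ so large that
\begin{equation}\label{DeltaChoice}
(\Delta/d^k-dk)\log\rho>Dd\nu.
\end{equation}
Choose $n_0\geq\nu$ so that $\pi$ is defined on $V_n$ for all $n\geq n_0$. We look for
\[
P=\sum_{0\leq j_1,\dots,j_M<\Delta}c_{j_1\dots j_M}B_{j_1}(X_1)\cdots B_{j_M}(X_M),\qquad c_{j_1\dots j_M}\in\QQ,
\]
vanishing to order at least $\Delta M/10$ at every point of $\Pi$. The number of Taylor coefficients of lower order at one point is at most
\[
\binom{\lfloor\Delta M/10\rfloor+M}{M}\leq\big(e(\Delta/10+1)\big)^M\leq(\Delta/2)^M.
\]
Each is a polynomial over $\QQ$ of degree at most $\Delta M$ in the $a_j$ and the elements of $Y$. So the number of linear conditions over $\QQ$ is at most $(3\Delta/4)^M(\Delta M+1)^{d+|Y|}$. For $M$ at least some $M_0$ this is less than $\Delta^M$, and a nonzero $P$ exists.

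On each disc $U$ we have $|\phi^i|\leq\rho^{\max(1,d^{i-k})}$. Hence $|B_j|\leq\rho^{dk+\Delta/d^k}$ on $U$ for $j<\Delta$. Let $\mathbf x=(x_1,\dots,x_M)$ be as in the statement, and let $\tau\in\Gamma$. Expand $P$ about $(\pi(\tau x_1),\dots,\pi(\tau x_M))$, and apply Cauchy's inequality on the corresponding product of discs. With (\ref{Close}) this gives
\[
\log|\tau P(\mathbf x)|\leq M\Big(dk+\frac{\Delta}{d^k}-\frac{\Delta}{10}\cdot\frac{20}{d^k}\Big)\log\rho
=-M\Big(\frac{\Delta}{d^k}-dk\Big)\log\rho.
\]
On the other hand, $P(\mathbf x)$ is a polynomial over $\QQ$ in the $M\nu$ elements $\phi^i(x_l)$, $i<\nu$, of degree less than $d$ in each. So $H(P(\mathbf x))\leq Md\nu$ by (\ref{H1}) and (\ref{H3}). Now (\ref{H2}) and (\ref{DeltaChoice}) force $P(\mathbf x)=0$.
\end{proof}

\begin{prop}\label{BadProp}
It is impossible that $|a_j|>1$ for some $j$.
\end{prop}

\begin{proof}
Assume that $|a_j|>1$. Then $a_j$ is transcendental, and Lemma~\ref{PatternLem} applies. Let $o_n$ be the least size of a $\Gamma$-orbit in $V_n$. This sequence is nondecreasing.

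\underline{Case 1:} $o_n\to\infty$. Apply Lemma~\ref{IndepLem} with the $\Delta$ of Lemma~\ref{PatternLem}, taking $n$ large and $O$ a $\Gamma$-orbit in $S$. We obtain $x_1,\dots,x_M\in O$ with $M\geq c_1|O|$. These points satisfy no nonzero equation over $F$ of degree less than $\Delta$ in each variable.

Since $\Gamma_n$ is abelian, an element that fixes one point of $O$ fixes all of them. So the tuple $(x_1,\dots,x_M)$ has only $|O|\leq M/c_1$ conjugates under $\Gamma$. For large $n$ we have $M\geq M_0$ and $M/c_1\leq(3/2)^M$. Lemma~\ref{PatternLem} then produces exactly such an equation, a contradiction.

\underline{Case 2:} $o_n$ is bounded. By K\"onig's lemma there are points $x_n\in V_n$ with $\phi(x_{n+1})=x_n$ whose orbits have bounded size. Their stabilizers decrease with $n$, so they are eventually equal to one subgroup of finite index in $\Gamma$. Hence there is an infinite set $X\subseteq V$ of these points such that, for each $\tau\in\Gamma$, the value $\pi(\tau x)$ is the same for all $x\in X$.

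Let $\Pi$ be the diagonal of $Y^M$, with $M$ large. The nonzero polynomial given by Lemma~\ref{PatternLem} vanishes on all of $X^M$. This is impossible, since $X$ is infinite.
\end{proof}

Propositions~\ref{GoodProp} and \ref{BadProp} together contradict (\ref{Pole}). This completes the proof of Theorem~\ref{UniformThm}.

\end{document}
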